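# Minute-Scale Collisional Lifetimes and a Sharp Loss Limit for Molecules with Electric and Magnetic Dipole Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two bounds on the $p$-wave loss of spin-polarized fermionic molecules and apply them to triplet $^{23}$Na$^6$Li. In the lowest band of a separable lattice, no many-body state decays faster than an explicit rate proportional to the squared tunneling amplitude. With the measured loss coefficient, this gives mobile NaLi molecules a collisional lifetime above 690 s at densities up to $2\times10^{12}\,\mathrm{cm}^{-3}$. In a free gas, a sum rule replaces the unitarity limit, which diverges at low temperature, by a constant that holds for arbitrary short-range interactions. Both results are theoretical and exclude one-body loss.

---

Molecules that carry an electron spin as well as an electric dipole moment can be held in magnetic traps, tuned through collisional resonances, and used to build lattice spin models [1,2]. These applications need samples that are both dense and long-lived. The obstacle is two-body loss, since molecules that meet at short range usually react or form a complex.

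Two remedies have been developed. Shielding with external fields has been demonstrated for CaF and is predicted to suppress its loss by many orders of magnitude [3], but it relies on a large electric dipole moment. Optical lattices need no dipole moment, and have given singlet KRb a 25 s lifetime limited by light scattering [4]. The remaining $p$-wave loss in the lowest band has been computed numerically from Wannier overlaps [4,5], and Ref. [4] argued semiclassically that the nearest-neighbor rate bounds the loss of a pair. Analytic results exist for a dilute gas, using Gaussian orbitals or the Kronig–Penney model [6]. To our knowledge, no closed-form bound covers arbitrary fillings and correlations.

Triplet $^{23}$Na$^6$Li has a magnetic moment of $2\mu_B$ and an electric dipole moment of only 0.2 D. Rvachov *et al.* observed a lifetime of 4.6 s at a peak density of $5\times10^{10}\,\mathrm{cm}^{-3}$ [7]. They compared it with the universal rate [8], which they took as an upper limit when there are no resonances. The molecules have since been cooled to 220 nK [9] and magnetically trapped at $1.7\times10^{11}\,\mathrm{cm}^{-3}$, where they decay in a few seconds [10]. A resonance has also been found that raises the loss more than a hundredfold above the universal value [11]. Resonant rates can be calculated in specific short-range models [8,12], but the model-independent benchmark has remained the unitarity limit.

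In this Letter, we bound the loss in both settings. Let $K=\kappa k_BT$ be the threshold loss coefficient of a free gas of molecules of mass $m$. In the lowest band of a separable lattice with period $a$ and tunneling amplitude $J$, the mean molecule number in any state obeys

$$N(t)\ge N(0)\,e^{-\Gamma t},\qquad \Gamma=\frac{\kappa\,\eta^2mv^2}{a^3},\qquad v=\frac{2Ja}{\hbar},\tag{1}$$

where $\eta$ is a confinement factor defined below. For NaLi we obtain a collisional lifetime of at least 150 times the lifetime in Ref. [7], at up to 39 times the density. In a free gas, with any number of resonances and at any temperature, the $p$-wave loss coefficient obeys

$$K_p(T)\le 81\,\frac{\hbar\beta}{\mu},\tag{2}$$

where $\mu=m/2$, $\beta=(2\mu C_6/\hbar^2)^{1/4}$, and $C_6$ is the van der Waals coefficient. The constant cannot be lowered below 63.6. We report no measurement, so these results do not set a new experimental lifetime record.

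We describe nonresonant loss by the standard contact master equation [13],

$$\dot\rho=-\frac i\hbar[H,\rho]+g\sum_{\alpha=x,y,z}\int d^3r\left(A_\alpha\rho A_\alpha^\dagger-\tfrac12\{A_\alpha^\dagger A_\alpha,\rho\}\right),\tag{3}$$

where $A_\alpha=\psi\,\partial_\alpha\psi$ and $\psi(\mathbf r)$ annihilates a molecule. Each jump removes two molecules, so

$$\dot N=-2g\langle\hat C\rangle,\qquad \hat C=\sum_\alpha\int d^3r\,A_\alpha^\dagger A_\alpha .\tag{4}$$

For a uniform ideal gas of density $n$ at rest, Wick's theorem gives $\dot n=-Kn^2$ with $K=2g\langle k^2\rangle$. A thermal gas has $\langle k^2\rangle=3mk_BT/\hbar^2$, which fixes $g=\kappa\hbar^2/6m$.

The lattice potential is $V(x)+V(y)+V(z)$, with $V$ real, bounded and of period $a$. We use a periodic box of $M^3$ cells, $M\ge2$, and project $\psi$ onto the lowest band. Within that band, $H$ can be any number-conserving Hamiltonian, including a trap, disorder, dipolar interactions or a drive. Let $\phi_q$ and $\varepsilon_q$ be the one-dimensional Bloch functions and energies, with $\int_0^a|\phi_q|^2dx=1$. We define

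$$J=\sup_{\cos pa\ne\cos qa}\frac{|\varepsilon_p-\varepsilon_q|}{2|\cos pa-\cos qa|},\qquad \eta=a\max_q\int_0^a|\phi_q|^4dx.\tag{5}$$

For a cosine band, $J$ is the usual tunneling amplitude. No tight-binding approximation is made.

We first remove the many-body correlations from Eq. (4). Write $\psi=\sum_{\mathbf q}\Phi_{\mathbf q}c_{\mathbf q}$, with $\Phi_{\mathbf q}=M^{-3/2}\phi_{q_x}(x)\phi_{q_y}(y)\phi_{q_z}(z)$. At fixed $\mathbf r$ and $\alpha$, Gram–Schmidt orthogonalization gives two orthonormal modes $b_j=\sum_{\mathbf q}e_{j\mathbf q}c_{\mathbf q}$ such that $\psi\propto b_1$ and $\partial_\alpha\psi$ is a combination of $b_1$ and $b_2$. Since $b_1^2=0$, we have $A_\alpha=\zeta b_1b_2$ for some number $\zeta$, and

$$W^\alpha_{\mathbf{pq}}\equiv\Phi_{\mathbf p}\partial_\alpha\Phi_{\mathbf q}-\Phi_{\mathbf q}\partial_\alpha\Phi_{\mathbf p}=\zeta\,(e_{1\mathbf p}e_{2\mathbf q}-e_{1\mathbf q}e_{2\mathbf p}).$$

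The occupations $\hat n_j=b_j^\dagger b_j$ are commuting projectors. Therefore

$$A_\alpha^\dagger A_\alpha=|\zeta|^2\hat n_1\hat n_2\le\tfrac12|\zeta|^2(\hat n_1+\hat n_2)=\tfrac12\sum_{\mathbf p,\mathbf q,\mathbf q'}W^{\alpha*}_{\mathbf{pq}}W^\alpha_{\mathbf{pq}'}\,c^\dagger_{\mathbf q}c_{\mathbf q'}.\tag{6}$$

Integration over the box removes the terms with $\mathbf q\ne\mathbf q'$ and leaves the operator inequality

$$\hat C\le\tfrac12\sum_{\mathbf q}c^\dagger_{\mathbf q}c_{\mathbf q}\sum_{\mathbf p,\alpha}\int d^3r\,|W^\alpha_{\mathbf{pq}}|^2.\tag{7}$$

The remaining integral is controlled by the dispersion, through a Wronskian identity of the kind used in Bardeen's theory of tunneling [14]. Let $w_{pq}=\phi_p\phi_q'-\phi_q\phi_p'$. The Schrödinger equation gives $w_{pq}'=(2m/\hbar^2)(\varepsilon_p-\varepsilon_q)\phi_p\phi_q$. Integrating over one period and using Bloch's theorem, we find

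$$\left[e^{i(p+q)a}-1\right]w_{pq}(x)=\frac{2m}{\hbar^2}(\varepsilon_p-\varepsilon_q)\int_x^{x+a}\phi_p\phi_q\,dx'.\tag{8}$$

The last integral has modulus at most 1 by the Cauchy–Schwarz inequality. Equation (5) gives $|\varepsilon_p-\varepsilon_q|\le4J\,|\sin\frac{(p+q)a}2\sin\frac{(p-q)a}2|$. The first sine cancels against the left side of Eq. (8), so

$$|w_{pq}(x)|\le\frac{4mJ}{\hbar^2}\left|\sin\frac{(p-q)a}2\right|.\tag{9}$$

The case $p=-q$ follows by continuity.

Now $W^x_{\mathbf{pq}}=M^{-3}w_{p_xq_x}(x)\,(\phi_{p_y}\phi_{q_y})(y)\,(\phi_{p_z}\phi_{q_z})(z)$, and each transverse factor satisfies $\int_0^a|\phi_p\phi_q|^2\le\eta/a$. Hence

$$\int d^3r\,|W^x_{\mathbf{pq}}|^2\le\frac{16m^2J^2\eta^2}{M^3\hbar^4a}\sin^2\frac{(p_x-q_x)a}2 .$$

The squared sine averages to $1/2$ over the $M^3$ values of $\mathbf p$. Adding the three directions in Eq. (7) yields

$$\hat C\le\frac{12m^2J^2\eta^2}{\hbar^4a}\,\hat N .\tag{10}$$

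Equation (4) then gives $\dot N\ge-\Gamma N$, which proves Eq. (1). The thermal energy in the threshold law is replaced by $\eta^2mv^2$, which in a deep lattice is far below the zero-point energy of a site.

The constant in Eq. (10) is attained asymptotically. For a filled band, Eq. (6) is an equality. As a sinusoidal lattice is deepened, the band approaches a cosine and all Bloch functions approach the same narrow orbital on each site, up to a phase. The remaining inequalities then also become equalities to leading order.

Nor can a different real periodic potential, separable or not, improve the dependence on velocity. For an isolated band with group velocity $v_x(\mathbf q)$, choose $\Phi_{-\mathbf q}=\Phi_{\mathbf q}^*$. Then

$$B\equiv\int d^3r\,A_x=\frac{im}\hbar\sum_{\mathbf q}v_x(\mathbf q)\,c_{-\mathbf q}c_{\mathbf q},$$

and the Cauchy–Schwarz inequality gives $\hat C\ge B^\dagger B/(Ma)^3$. The normalized pair state proportional to $B^\dagger|0\rangle$ has $\langle B^\dagger B\rangle=2(m/\hbar)^2\sum_{\mathbf q}v_x^2$. Its fractional loss rate is thus at least $\kappa m\overline{v_x^2}/3a^3$, where the bar denotes a band average. For a cosine band this equals $\kappa mv^2/6a^3$.

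To apply Eq. (1), we bound $J$ and $\eta$ for $V=20E_R\sin^2(\pi x/a)$, measuring energies in units of $E_R=\pi^2\hbar^2/2ma^2$. The only inputs are the tabulated Mathieu characteristic values [15]

$$a_0(5)=-5.800046,\quad b_1(5)=-5.790081,\quad a_1(5)=1.858188,\quad a_0(10)=-13.936980.$$

The lowest band runs from $\varepsilon_0=10+a_0(5)$ to $\lambda_0=10+b_1(5)<4.21$, and its width is $\Delta=0.009965$. The next band starts at $\lambda_1=10+a_1(5)$.

The dispersion obeys $\cos qa=D(\varepsilon_q)$, where the Hill discriminant $D$ is an entire function of order $1/2$. The zeros of $1+D$ are the antiperiodic eigenvalues $\lambda_0<\lambda_1\le\lambda_2\le\cdots$ [16]. Hadamard's factorization gives

$$1+D(E)=2\prod_{j\ge0}\frac{\lambda_j-E}{\lambda_j-\varepsilon_0}.$$

Inside the band every factor is nonnegative and decreasing. Keeping only the derivative of the first factor gives $|D'|\ge(2/\Delta)\prod_{j\ge1}(\lambda_j-\lambda_0)/(\lambda_j-\varepsilon_0)$. By the mean value theorem,

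$$\frac\Delta4\le J\le\frac\Delta4\prod_{j\ge1}\left(1+\frac\Delta{\lambda_j-\lambda_0}\right),\tag{11}$$

where the lower bound comes from the two band edges. Since $V\ge0$, both $\lambda_{2l}$ and $\lambda_{2l+1}$ are at least $(2l+1)^2$. Therefore

$$\sum_{j\ge1}\frac1{\lambda_j-\lambda_0}\le\frac3{7.6}+\sum_{l\ge2}\frac2{(2l+1)^2-5}<0.7,$$

and $0.00249<J<0.00251$.

For $\eta$ we use a periodic form of Sz.-Nagy's inequality [17]. Let $u=|\phi_q|$ have maximum $u_+$ and minimum $u_-$, and put $d=u_+^2-u_-^2$. In one period $u$ rises from $u_-$ to $u_+$ and returns, so

$$\tfrac23d^{3/2}\le\int_0^a|u'|\,u\sqrt{u_+^2-u^2}\,dx\le\|u'\|\left(u_+^2-\int_0^au^4dx\right)^{1/2},$$

where $\|\cdot\|$ is the $L^2$ norm over a period. Rearranging and maximizing over $d$ gives

$$\int_0^au^4dx\le u_-^2+d-\frac{4d^3}{9\|u'\|^2}\le u_-^2+\frac{\|u'\|}{\sqrt3}.\tag{12}$$

Let $U$ be the mean potential energy of $\phi_q$. Then $U\ge10au_-^2$ and $a^2\|u'\|^2\le\pi^2(\varepsilon_q-U)$, so

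$$a\int_0^au^4dx\le\frac U{10}+\pi\sqrt{\frac{4.21-U}3}.\tag{13}$$

The right side decreases with $U$. Using $\phi_q$ as a trial function in a lattice of twice the depth gives $\varepsilon_q+U\ge20+a_0(10)$, hence $U>1.85$. Equation (13) now yields $\eta<3$.

For NaLi we take $a=798$ nm, corresponding to the 1596 nm light already used to trap it [9]. Then $E_R=h\times2.70\,\mathrm{kHz}=k_B\times129.6\,\mathrm{nK}$ and $J/h>6.7$ Hz. Unit filling corresponds to $1.97\times10^{12}\,\mathrm{cm}^{-3}$. For the state $|F,m_F\rangle=|7/2,7/2\rangle$ of Ref. [7], the measured coefficient is $K=(3.6\pm1.4)\times10^{-12}\,(T/\mu\mathrm K)\,\mathrm{cm^3/s}$ [10], and we adopt the upper end of this range. Since $\eta^2mv^2=2\pi^2\eta^2J^2/E_R<k_B\times0.146$ nK, we obtain

$$\Gamma a^3<7.3\times10^{-16}\,\mathrm{cm^3/s},\qquad \Gamma^{-1}>690\ \mathrm s\tag{14}$$

at every filling. This time exceeds $2.9\times10^4\,\hbar/J$. Cooling a bulk gas cannot achieve it. At zero temperature, $k_BT$ in the threshold law is replaced by $2/5$ of the Fermi energy, which gives a lifetime of 1.3 s at the same maximum density.

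Equation (14) rests on the contact model, and so assumes no nearby resonance and no strong electric field. The model is appropriate because the oscillator length of a site, 120 nm, far exceeds $\beta=7.0$ nm. The threshold law has been observed in NaLi, in the lower stretched state, from 0.7 to 3.9 $\mu$K [11], a range that includes the lattice depth of 2.6 $\mu$K. The band gap, $\hbar\times1.3\times10^5\,\mathrm s^{-1}$, is much larger than the tunneling and loss scales. Light scattering, lattice heating and background gas are separate losses, and would have to be reduced for Eq. (14) to be observed.

We now turn to Eq. (2) and give up the contact model. The relative motion of two molecules may have any unitary multichannel dynamics, including reactions and long-lived complexes. We assume only that, beyond a radius $R\le0.6\beta$, each entrance $p$-wave channel is uncoupled and obeys

$$-f''+\left(\frac2{r^2}-\frac{\beta^4}{r^6}\right)f=k^2f.\tag{15}$$

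Like the universal model, this neglects the magnetic dipolar interaction, whose length scale in NaLi is $0.01\beta$. Label the entrance channel 1. The loss probability is at most $P(k)=1-|S_{11}|^2$, which we average over the three angular momentum projections. For a Maxwell–Boltzmann gas of identical fermions [8],

$$K_p\le\frac{24\sqrt\pi\,\hbar}{\mu k_T^3}\int_0^\infty kP(k)\,e^{-k^2/k_T^2}dk,\qquad k_T^2=\frac{2\mu k_BT}{\hbar^2},\tag{16}$$

with equality if every exit from channel 1 is a loss. Setting $P=1$ gives the unitarity limit $K_U=12\sqrt\pi\hbar/\mu k_T$.

A sum rule prevents $P$ from being large over a wide range of low energies. Let $f_k$ be the solution of Eq. (15) that approaches $h_k=e^{ikr}(1/r-ik)$ at large $r$. For a real, square-integrable $\chi$, define $F(k)=\int_R^\infty\chi f_k\,dr$, assuming the integral converges. Then

$$\int_0^\infty\frac{P(k)\,|F(k)|^2}{k^2}\,dk\le2\pi\int_R^\infty\chi^2dr.\tag{17}$$

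To prove this, consider the scattering states that are incoming in the channels $c\ne1$, at energy $\hbar^2k^2/2\mu$ above the entrance threshold. They are orthonormal, with normalization $\delta_{cc'}\delta(k-k')$. For $r>R$ their component in channel 1 is purely outgoing, and equals $S_{1c}f_k/(\sqrt{2\pi}\,k)$ up to a phase. Unitarity gives $\sum_{c\ne1}|S_{1c}|^2=P$. Equation (17) is therefore Bessel's inequality for a wave packet $\chi$ of compact support placed in channel 1. Truncation and Fatou's lemma extend it to general $\chi$.

The closest antecedents of Eq. (17) are the limit on the reduced width of a resonance [18], the causality bounds on the effective range [19], and Fano's limit on broadband impedance matching [20]. Here the constraint applies to the total loss probability, with no assumed line shape.

To evaluate $F$, write $f_k=h_ky_k$. Equation (15) becomes $(h_k^2y_k')'=-\beta^4r^{-6}h_k^2y_k$, or

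$$y_k(r)=1-\int_r^\infty dr'\left[\int_r^{r'}\frac{h_k(r')^2}{h_k(s)^2}\,ds\right]\frac{\beta^4}{r'^6}\,y_k(r').$$

Because $|h_k|^2=k^2+r^{-2}$ decreases with $r$, the bracket has modulus at most $r'-r$. The $j$th term of the iterated series is then at most $(\beta^4/20r^4)^j/j!$, and

$$|y_k(r)-1|\le e^{\beta^4/20r^4}-1\qquad(k\ge0).\tag{18}$$

We may enlarge $R$ to $0.6\beta$. By convexity, the right side of Eq. (18) is then at most $0.471(R/r)^4$ for $r\ge R$. Choose $\chi=1/r$, and use $\int_R^\infty h_k\,dr/r=e^{ikR}/R$ together with $r|h_k|\le1+k^2r^2/2$. For $kR\le1$,

$$R|F(k)|\ge1-0.471\left(\frac15+\frac{k^2R^2}6\right)\ge0.905\,e^{-0.1k^2R^2}.$$

Equation (17) now reads

$$\int_0^{1/R}\frac{P(k)}{k^2}\,e^{-0.2k^2R^2}dk\le\frac{2\pi R}{0.819}.\tag{19}$$

Put $\theta=k_TR$. If $\theta>0.16$, unitarity already gives $K_p<133\,\hbar R/\mu$. If $\theta\le0.16$, split the integral in Eq. (16) at $k=1/R$. Below that point we use Eq. (19) and $\max_x x^3e^{-x^2}=(3/2e)^{3/2}$, and above it we use $P\le1$. With $c_0=48\pi^{3/2}(3/2e)^{3/2}\approx109.56$, the result is

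$$\frac{\mu K_p}{\hbar R}\le\frac{c_0}{0.819\,(1-0.2\theta^2)^{3/2}}+\frac{12\sqrt\pi}\theta e^{-1/\theta^2}<135.\tag{20}$$

Since $135\times0.6=81$, this proves Eq. (2).

At low temperature the optimal constant can be found exactly. Fix any $R$ with $f_0(R)\ne0$, and let $I=\int_R^\infty f_0^2\,dr$. Taking the supremum over all short-range interactions, we claim that

$$\lim_{T\to0}\ \sup K_p(T)=\frac{c_0\hbar}{\mu I}.\tag{21}$$

For the upper bound, choose $\chi=f_0$. By Eq. (18), $f_0f_k-h_k/r=O(r^{-5})$ uniformly for small $k$, so dominated convergence gives $F(k)\to I$ as $k\to0$. Given $\delta>0$, pick $k_0$ such that $|F|\ge(1-\delta)I$ for $k<k_0$. Splitting Eq. (16) at $k_0$ gives

$$K_p\le\frac{c_0\hbar}{\mu I(1-\delta)^2}+K_U\,e^{-k_0^2/k_T^2}.$$

We let $T\to0$ and then $\delta\to0$.

For the lower bound, impose the boundary condition $f'(R)=\Lambda f(R)$ with $\operatorname{Im}\Lambda<0$ in all three projections. It represents coupling to a strongly exothermic product channel. With $L(k)=f_k'(R)/f_k(R)$, matching incoming and outgoing waves gives

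$$P=-\frac{4\operatorname{Im}L\,\operatorname{Im}\Lambda}{|L-\Lambda|^2}.$$

The Wronskians of $f_k$ with $f_k^*$ and with $f_0$ give

$$\operatorname{Im}L=\frac{k^3}{|f_k(R)|^2},\qquad L(k)-L(0)=\frac{k^2F(k)}{f_0(R)f_k(R)}.$$

Choose $\Lambda=L(0)+(3/2-i\gamma)k_T^2I/f_0(R)^2$ with $\gamma>0$, which places a narrow resonance at $3k_BT/2$. Substituting $x=k^2/k_T^2$ in Eq. (16), now an equality, and applying Fatou's lemma, we find

$$\liminf_{T\to0}K_p\ge\frac{48\sqrt\pi\,\hbar}{\mu I}\int_0^\infty\frac{\gamma\,x^{3/2}e^{-x}}{(x-3/2)^2+\gamma^2}\,dx.$$

The right side tends to $c_0\hbar/\mu I$ as $\gamma\to0$, which proves Eq. (21).

The zero-energy solution is $f_0=\Gamma(\tfrac74)(4/\beta^2)^{3/4}\sqrt r\,J_{3/4}(\beta^2/2r^2)$, written with the gamma and Bessel functions. The standard integral $\int_0^\infty J_{3/4}(x)^2x^{-2}dx=16/5\pi$ gives $I\to32\,\Gamma(\tfrac74)^2/5\pi\beta=1.7208/\beta$ as $R/\beta\to0$. The same integral sets the known effective range of a van der Waals $p$-wave resonance [21]. Equation (21) then gives $63.67\,\hbar\beta/\mu$, so Eq. (2) is within 28% of the best possible bound.

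For NaLi, $C_6\approx5879$ a.u. [11], and Eq. (2) gives $K_p\le2.5\times10^{-9}\,\mathrm{cm^3/s}$. This is 4.8 times below the three-dimensional unitarity limit at 1 $\mu$K and 10 times below it at 220 nK. The ratio grows as $T^{-1/2}$, so no resonance can make two-body $p$-wave loss unitarity limited in a sufficiently cold gas.

In conclusion, we have shown that the measured loss coefficient of triplet NaLi implies a collisional lifetime of more than 11 minutes in a lattice that still permits tunneling, for every many-body state of the lowest band. We have also obtained a limit on bulk $p$-wave loss that survives arbitrary resonances, together with its exact low-temperature constant. The $J^2$ law could be tested in shallower lattices, where collisions are faster than one-body loss. Neither bound uses the electric dipole moment, so both apply to other fermionic molecules that are too weakly polar to be shielded.

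---

[1] A. Micheli, G. K. Brennen, and P. Zoller, Nat. Phys. **2**, 341 (2006).

[2] P. D. Gregory and S. L. Cornish, arXiv:2611.05040.

[3] L. Anderegg *et al.*, Science **373**, 779 (2021); B. Mukherjee *et al.*, Phys. Rev. Res. **5**, 033097 (2023).

[4] A. Chotia *et al.*, Phys. Rev. Lett. **108**, 080405 (2012), and its Supplemental Material.

[5] P. He *et al.*, Phys. Rev. Res. **1**, 033075 (2019), Appendix J.

[6] A. K. Fedorov, V. I. Yudson, and G. V. Shlyapnikov, Phys. Rev. A **95**, 043615 (2017), and arXiv:1711.01849. Their Kronig–Penney scattering amplitude already scales as the inverse square of the effective mass. A $J^2$ loss law also arises from the Zeno effect for strong on-site loss; see B. Zhu *et al.*, Phys. Rev. Lett. **112**, 070404 (2014).

[7] T. M. Rvachov *et al.*, Phys. Rev. Lett. **119**, 143001 (2017).

[8] Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. **104**, 113202 (2010).

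[9] H. Son, J. J. Park, W. Ketterle, and A. O. Jamison, Nature **580**, 197 (2020).

[10] J. J. Park, Y.-K. Lu, A. O. Jamison, and W. Ketterle, arXiv:2211.11120.

[11] J. J. Park, Y.-K. Lu, A. O. Jamison, T. V. Tscherbul, and W. Ketterle, Nature **614**, 54 (2023); arXiv:2208.05557.

[12] K. Jachymski, M. Krych, P. S. Julienne, and Z. Idziaszek, arXiv:1407.8030.

[13] E. Braaten, H.-W. Hammer, and G. P. Lepage, Phys. Rev. A **95**, 012708 (2017). For $p$-wave loss and the contact, see M. He, C. Lv, H.-Q. Lin, and Q. Zhou, Sci. Adv. **6**, eabd4699 (2020), and X.-Y. Gao, D. Blume, and Y. Yan, arXiv:2306.15904.

[14] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961).

[15] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Table 20.1.

[16] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966), Chap. 2.

[17] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

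[18] T. Teichmann and E. P. Wigner, Phys. Rev. **87**, 123 (1952).

[19] E. P. Wigner, Phys. Rev. **98**, 145 (1955); H.-W. Hammer and D. Lee, arXiv:1002.4603; S. Elhatisari, S. König, D. Lee, and H.-W. Hammer, arXiv:1303.5261.

[20] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[21] B. Gao, Phys. Rev. A **80**, 012702 (2009); P. Zhang, P. Naidon, and M. Ueda, Phys. Rev. A **82**, 062712 (2010).
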